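# A short proof of the Geiß–Leclerc–Schröer realization of $U(\mathfrak n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Leclerc and Schröer constructed a surjection from $U(\mathfrak n)$ onto a convolution algebra of constructible functions on modules over an algebra $H(C,D,\Omega)$. They proved case by case that it is an isomorphism in Dynkin type. We give a direct proof. Counting flags in a family of extensions in two ways shows that the kernel on $\mathfrak n$ is stable under the lowering operators, and hence is zero. The proof is the same for every symmetrizable Cartan matrix, symmetrizer and orientation. It does not assume Schofield's theorem for ordinary quivers, which it reproves.

## 1. Introduction

### 1.1. The theorem

Let $C=(c_{ij})$ be a symmetrizable generalized Cartan matrix of size $n$, with symmetrizer $D=\operatorname{diag}(c_1,\dots,c_n)$. Thus the $c_i$ are positive integers with $c_ic_{ij}=c_jc_{ji}$. Let $\Omega$ be an orientation, that is, a choice of one of $(i,j)$ and $(j,i)$ whenever $c_{ij}<0$. In [GLS3] the orientation is acyclic; we do not need this. Put
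$$H_i=\mathbb C[\varepsilon_i]/(\varepsilon_i^{c_i}),\qquad g_{ij}=\gcd(|c_{ij}|,|c_{ji}|),\qquad f_{ij}=|c_{ij}|/g_{ij}\qquad(c_{ij}<0).$$

A module $M$ over $H=H(C,D,\Omega)$ consists of finite-dimensional $H_i$-modules $M_i$ and, for each $(i,j)\in\Omega$, of $g_{ij}$ linear maps $b\colon M_j\to M_i$ satisfying $\varepsilon_i^{f_{ji}}b=b\,\varepsilon_j^{f_{ij}}$. We call the maps $b$ *arrows*. The module is *locally free* if each $M_i$ is free over $H_i$. It then has a rank vector $\operatorname{rk}M=\sum_i(\operatorname{rk}M_i)\alpha_i$, where $\alpha_1,\dots,\alpha_n$ is the standard basis of $\mathbb Z^n$. Let $E_i$ be the module with $H_i$ at vertex $i$ and zero elsewhere.

The isomorphism-invariant constructible functions on the varieties of $H$-modules form an associative algebra under
$$(\varphi*\psi)(M)=\int_{U\subseteq M}\varphi(U)\,\psi(M/U)\,d\chi .$$
Let $\theta_i$ be the characteristic function of the isomorphism class of $E_i$, and let $\mathcal M$ be the subalgebra generated by $\theta_1,\dots,\theta_n$.

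Let $\mathfrak g$ be the Kac–Moody algebra of $C$, with generators $e_i,f_i,h_i$ normalized by $[e_i,f_j]=\delta_{ij}h_i$ and $[h_i,e_j]=c_{ij}e_j$. Let $\mathfrak n$ be the subalgebra generated by the $e_i$, graded by $\deg e_i=\alpha_i$. The *height* of a degree is the sum of its coordinates.

**Theorem.**

1. *$\mathcal M$ is a Hopf algebra with coproduct $(\Delta\varphi)(M,M')=\varphi(M\oplus M')$, and $e_i\mapsto\theta_i$ extends to a surjective Hopf algebra homomorphism $\eta\colon U(\mathfrak n)\to\mathcal M$.*
2. *The map $\eta$ is an isomorphism. In particular it identifies $\mathfrak n$ with the primitive elements of $\mathcal M$.*

### 1.2. Previous results

For symmetric $C$ and $D=1$, the theorem is due to Schofield [Sc]; see also Lusztig [Lu, §10].

The main theorem of Geiß, Leclerc and Schröer [GLS3, Theorems 1.1 and 7.1] is part 1 for all $C$, together with part 2 in Dynkin type. Their proof of part 2 quotes Schofield's theorem for types $A,D,E$. It develops Auslander–Reiten theory for preprojective modules, and constructs root vectors in types $B,C,F_4,G_2$, with forty cases for $F_4$. It then quotes [GLS2] to change the symmetrizer.

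They conjectured part 2 for all $C$. Castillo Gómez and Geiß [CG] proved it in type $\widetilde C_n$ with minimal symmetrizer. Fei [Fe, Theorem D and Appendix A] recently proved it in general, by means of an auxiliary acyclic quiver. In the form used by Shi [Sh, §4] for preprojective algebras, that method compares flag varieties for the two quivers by a torus action, embeds $\mathfrak n$ in a symmetric Kac–Moody algebra by folding, and then invokes the Schofield–Lusztig theorem.

### 1.3. What is new

The isomorphism is therefore known. Our contribution is a direct proof of injectivity, given in full in Sections 4 and 5. It rests on the following formula. If $x\in\mathfrak n$ is homogeneous of degree $\beta$ and height at least $2$, and $M$ is locally free of rank $\beta-\alpha_i$, then
$$c_i\,\eta([x,f_i])(M)=\int_{\mathbb P\operatorname{Ext}^1_H(E_i,M)}\eta(x)\,d\chi-\int_{\mathbb P\operatorname{Ext}^1_H(M,E_i)}\eta(x)\,d\chi .\tag{1}$$
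Here $\eta(x)$ is evaluated on the middle terms of the extensions. Thus $\eta(x)=0$ implies $\eta([x,f_i])=0$, and injectivity follows by induction on the height.

The proof of (1) is linear algebra over $H_i$. It uses no classification of Cartan matrices, no Auslander–Reiten theory, no change of symmetrizer, no auxiliary quiver and no folding. It also assumes no case of the theorem: Schofield's theorem is proved along with the rest.

Formula (1) has the shape of the bracket in the root-category constructions of Peng–Xiao [PX] and Xiao–Xu–Zhang [XXZ]. It can be viewed as a first-order version of Green's formula [Gr]. Integration over projectivized extension spaces appears in the multiplication formulas of [CK] and [GLS0]. We borrow these ideas but use none of those results.

The additional difficulty for $H$ is that the image of a flag of locally free modules need not be locally free. The key observation is that the bad images contribute equally to the two integrals in (1), so they cancel. The short proof of part 1 in Section 3 is essentially that of [GLS3], and is included for completeness.

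### 1.4. Standard facts used

We use the Euler characteristic $\chi$, with compact supports, of complex constructible sets. It is additive, and it satisfies Fubini's theorem for maps with constructible graph [Ma, Proposition 1]. A nonempty affine space has $\chi=1$; also $\chi(\mathbb C^*)=0$ and $\chi(\mathbb P(\mathbb C^d))=d$. All sets and maps below are constructible by Chevalley's theorem.

From Lie theory we use three facts.

- **(L1)** $U(\mathfrak n)$ is generated by the $e_i$, with defining relations $(\operatorname{ad}e_i)^{1-c_{ij}}e_j=0$ for $i\ne j$.
- **(L2)** The PBW theorem, and its corollary that the primitive elements of $U(\mathfrak n)$ are the elements of $\mathfrak n$ [Se, Part I, Ch. III].
- **(L3)** If $x\in\mathfrak n$ is homogeneous and $[x,f_i]=0$ for all $i$, then $x=0$.

In Dynkin type (L3) is elementary. If such an $x$ were nonzero of degree $\beta$, then $\mathfrak{sl}_2$-theory would give $\beta(h_i)\le0$ for all $i$. Hence $\beta^{\mathsf T}DC\beta\le0$, although $DC$ is positive definite. For general symmetrizable $C$, facts (L1) and (L3) are the Gabber–Kac theorem [Ka, Theorem 9.11] together with [Ka, Lemma 1.5].

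## 2. Preliminaries

### 2.1. Flags and duality

For a word $w=(w_1,\dots,w_m)$ in the vertices, put
$$|w|=\sum_k\alpha_{w_k},\qquad e_w=e_{w_1}\cdots e_{w_m},\qquad \theta_w=\theta_{w_1}*\cdots*\theta_{w_m}.$$
Let $w\setminus k$ be the word with its $k$th letter deleted. We consider two sets of chains of submodules $0=N^0\subseteq\dots\subseteq N^m=M$:

- $\operatorname{Fl}_w(M)$, the chains with $N^k/N^{k-1}\cong E_{w_k}$ for all $k$;
- $\operatorname{Ch}_w(M)$, the chains in which each $N^k/N^{k-1}$ is isomorphic to a nonzero quotient of $E_{w_k}$.

By Fubini, $\theta_w(M)=\chi(\operatorname{Fl}_w(M))$. An extension of free modules is free, so $\theta_w$ is supported on locally free modules of rank $|w|$. In particular, $\mathcal M$ is graded by $\deg\theta_w=|w|$.

The vector space dual $M^*$ is a module over $H^{\rm op}=H(C,D,\Omega^{\rm op})$, where $\Omega^{\rm op}$ is the opposite orientation. Every $H_j$-module $H_j/(\varepsilon_j^s)$ is self-dual. So duality preserves local freeness and ranks, and taking annihilators gives
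$$\operatorname{Fl}_w(M)\cong\operatorname{Fl}_{\bar w}(M^*),\qquad \operatorname{Ch}_w(M)\cong\operatorname{Ch}_{\bar w}(M^*),\tag{2}$$
where $\bar w$ is the reversed word.

### 2.2. The arrows into a vertex

Fix a vertex $i$. Put $p_j=|c_{ij}|$ if $(i,j)\in\Omega$, and $p_j=0$ otherwise. Define $q_j$ in the same way using $\Omega^{\rm op}$. Then
$$c_{ij}=2\delta_{ij}-p_j-q_j.\tag{3}$$

Let $(i,j)\in\Omega$. Since $c_if_{ij}=c_jf_{ji}$ and $f_{ij},f_{ji}$ are coprime, we have $c_i=\nu f_{ji}$ and $c_j=\nu f_{ij}$ for an integer $\nu$. Thus $H_i$ and $H_j$ are algebras over $K_j=\mathbb C[z]/(z^\nu)$, through $z\mapsto\varepsilon_i^{f_{ji}}$ and $z\mapsto\varepsilon_j^{f_{ij}}$. Moreover $H_j$ is free of rank $f_{ij}$ over $K_j$.

The relation on an arrow $M_j\to M_i$ says exactly that it is $K_j$-linear. Hence the arrows into $i$ amount to one arbitrary $H_i$-linear map
$$a\colon A(M)\longrightarrow M_i,\qquad A(M)=\bigoplus_{j:\,(i,j)\in\Omega}(H_i\otimes_{K_j}M_j)^{g_{ij}}.$$

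Suppose $M$ is locally free, and choose an $H_j$-basis of $M_j$ for each $j\neq i$. Then $A(M)$ is free over $H_i$. Each basis vector $v$ of $M_j$ *contributes* $p_j$ basis vectors of $A(M)$. For $(i,j)\in\Omega$ these are the vectors $1\otimes\varepsilon_j^sv$, $0\le s<f_{ij}$, in each of the $g_{ij}$ copies.

### 2.3. Counting nontrivial orbits

Let $T=\mathbb C^*$ act on a constructible set $Y$. A *slice* is a constructible subset $S\subseteq Y\setminus Y^T$ such that the action map $T\times S\to Y\setminus Y^T$ is bijective. If a slice exists, then $\chi(Y)=\chi(Y^T)$, and we put
$$\chi_T(Y)=\chi(S).$$
This is the Euler characteristic of the set of nontrivial orbits. It is well defined because any two slices are in constructible bijection.

A slice restricts to a slice of each $T$-stable constructible subset. So $\chi_T$ is additive, and it can be computed by integrating $\chi_T$ of the fibres of a $T$-invariant map. If $T$ acts on a vector space by scalar multiplication, then $\chi_T$ is the dimension.

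Slices exist in all the cases we need. Our points will be tuples of vectors, which $T$ scales, and of subspaces of a direct sum $W'\oplus W''$, where $T$ scales $W''$. In a basis listing $W'$ first, a subspace has a reduced row echelon matrix $\left(\begin{smallmatrix}P&Q\\0&P'\end{smallmatrix}\right)$, where $P$ has no zero row. The element $t\in T$ replaces $Q$ by $tQ$. List the coordinates of the vectors and the entries of all the blocks $Q$ in a fixed order. A point is fixed exactly when this list is zero, and the points whose first nonzero entry is $1$ form a slice.

## 3. Proof of part 1

Let $T$ act on $M\oplus M'$ by scaling $M'$. The fixed points in $\operatorname{Fl}_w(M\oplus M')$ are the flags whose terms have the form $N^k\oplus N'^k$. Since each $E_j$ is indecomposable, exactly one of the two summands grows at each step. Hence
$$\theta_w(M\oplus M')=\sum_{J\subseteq\{1,\dots,m\}}\theta_{w|_J}(M)\,\theta_{w|_{J^c}}(M').$$
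Regard $\mathcal M\otimes\mathcal M$ as a space of functions on pairs of modules. The identity then says
$$\Delta\theta_w=\prod_{k=1}^m(\theta_{w_k}\otimes1+1\otimes\theta_{w_k}).$$
So $\Delta$ is an algebra homomorphism $\mathcal M\to\mathcal M\otimes\mathcal M$, and the generators $\theta_i$ are primitive. With the counit $\varphi\mapsto\varphi(0)$, this makes $\mathcal M$ a connected graded bialgebra, hence a Hopf algebra.

Let $i\ne j$ and $d=|c_{ij}|$. The function $\Theta=(\operatorname{ad}\theta_i)^{d+1}\theta_j$ is primitive, so it vanishes on direct sums of two nonzero modules. It is supported on locally free modules $M$ of rank $(d+1)\alpha_i+\alpha_j$. We claim that every such $M$ is decomposable.

By duality we may assume that no arrow goes from $i$ to $j$. Then $M$ is given by a map $a\colon H_i^d\to H_i^{d+1}$. By Smith normal form, the image of $a$ lies in a free direct summand of rank $d$. A complement of this summand splits off a copy of $E_i$ from $M$.

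Thus $\Theta=0$. By (L1), $e_i\mapsto\theta_i$ defines a surjective graded algebra homomorphism $\eta$. It is a Hopf algebra homomorphism because the generators on both sides are primitive. ∎

## 4. Flags in extensions

Fix a vertex $i$ and a locally free module $M$. Write
$$R=H_i,\qquad V=M_i\cong R^r,\qquad Z=\operatorname{Hom}_R(A(M),R).$$
For $\xi\in Z$, define a module $M^\xi$ by modifying $M$ at the vertex $i$:

- its space at $i$ is $V\oplus R$;
- its arrows into $i$ are given by $(a,\xi)\colon A(M)\to V\oplus R$;
- its arrows out of $i$ are those of $M$ on $V$, and zero on $R$.

There is an exact sequence
$$0\longrightarrow E_i\longrightarrow M^\xi\overset{\pi}{\longrightarrow}M\longrightarrow0,$$
and $M^0=M\oplus E_i$. Scaling the summand $R$ by $t\in T$ is an isomorphism $M^\xi\to M^{t\xi}$. We can therefore define a linear form on $\mathcal M$ by
$$I^+(\varphi)=\int_{[\xi]\in\mathbb PZ}\varphi(M^\xi)\,d\chi,$$
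where $\mathbb PZ$ is the space of complex lines in $Z$.

**Proposition.** *For every word $w$ with $|w|=\operatorname{rk}M+\alpha_i$,*
$$I^+(\theta_w)=B_w+c_i\sum_{k:\,w_k=i}\Bigl(\sum_{l<k}\delta_{i,w_l}+\sum_{l>k}p_{w_l}\Bigr)\theta_{w\setminus k}(M),\tag{4}$$
*where $B_w=\chi(\operatorname{Ch}_w(M))-\chi_T(\operatorname{Fl}_w(M\oplus E_i))$.*

We will never need to compute $B_w$. All that matters is that it is unchanged by duality.

**Proof.** The group $T$ acts on
$$X=\{(\xi,F):\xi\in Z,\ F\in\operatorname{Fl}_w(M^\xi)\}.$$
We compute $\chi_T(X)$ in two ways. Separating $\xi\neq0$ from $\xi=0$ gives
$$\chi_T(X)=I^+(\theta_w)+\chi_T(\operatorname{Fl}_w(M\oplus E_i)).\tag{5}$$

For the second computation we use the $T$-invariant map $(\xi,F)\mapsto N=\pi(F)$. It takes values in the set of chains of submodules of $M$ in which each $N^k/N^{k-1}$ is a quotient of $E_{w_k}$, possibly zero.

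Fix any such chain $N$. By counting dimensions at each vertex, every factor with $w_k\ne i$ is the whole of $E_{w_k}$, and the $r+1$ factors with $w_k=i$ have total dimension $rc_i$. So there are two possibilities.

- **(a)** Exactly one factor is zero, at a position $k$ with $w_k=i$. Then $N$ is an element of $\operatorname{Fl}_{w\setminus k}(M)$ with one term repeated.
- **(b)** No factor is zero. Then $N\in\operatorname{Ch}_w(M)$.

*The fibre $X_N$.* For each $l$, choose $v_l\in N^l_{w_l}$ generating $N^l/N^{l-1}$. The vectors $v_l$ with $l\le k$ and $w_l=j$ generate $N^k_j$ over $H_j$. If $j\ne i$, they form a basis of it.

A flag $F$ over $N$ agrees with $N$ away from $i$, so it is determined by the spaces $L^l=F^l_i$. These form a *lift* of $N$, by which we mean a chain of $R$-submodules $0=L^0\subseteq\dots\subseteq L^m=V\oplus R$ such that
$$\pi(L^l)=N^l_i,\qquad L^l/L^{l-1}\cong\begin{cases}R&\text{if }w_l=i,\\0&\text{otherwise.}\end{cases}$$

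Conversely, a lift $L$ defines an element of $\operatorname{Fl}_w(M^\xi)$ exactly when the resulting subspaces are stable under the arrows into $i$. The other arrows impose no condition, because those leaving $i$ factor through $\pi$. By Section 2.2, the condition is that for each $l$ with $w_l\neq i$,
$$(a(y),\xi(y))\in L^l\quad\text{for the $p_{w_l}$ basis vectors $y$ of $A(M)$ contributed by $v_l$.}\tag{6}$$
Since $a(y)\in N^l_i=\pi(L^l)$, this confines $\xi(y)$ to a coset of $L^l\cap R$. The values of $\xi$ on the basis vectors are independent. Therefore, **for each lift $L$, the $\xi$ satisfying (6) form a nonempty affine space.**

*Case (a).* Here $N^k=N^{k-1}$, while $\dim L^k/L^{k-1}=\dim R$. This forces $L^{k-1}\cap R=0$ and $R\subseteq L^k$. Hence $L^l=N^l_i\oplus R$ for $l\ge k$. For $l<k$, the space $L^l$ is the graph of $\sigma|_{N^l_i}$, for a single $R$-linear map $\sigma\colon N^{k-1}_i\to R$. Every such $\sigma$ gives a lift.

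Condition (6) says $\xi(y)=\sigma(a(y))$ if $l<k$, and is empty if $l>k$. So $X_N$ is a vector space, with coordinates $\sigma$ and the values $\xi(y)$ for $l>k$. The group $T$ acts on it by scalar multiplication. Since $N_i^{k-1}$ is free of rank $\sum_{l<k}\delta_{i,w_l}$, we get
$$\chi_T(X_N)=\dim X_N=c_i\Bigl(\sum_{l<k}\delta_{i,w_l}+\sum_{l>k}p_{w_l}\Bigr).$$

*Case (b).* We show that $\chi_T(X_N)=1$. Let $k$ run over the $r+1$ positions with $w_k=i$. For $s=(s_k)\in R^{r+1}$, let $d(s)\in\mathbb C$ be the determinant of the $r+1$ vectors $(v_k,s_k)\in V\oplus R\cong R^{r+1}$, reduced modulo $\varepsilon_i$. This is a $\mathbb C$-linear form in $s$. It is nonzero because the $v_k$ generate $V$. If $d(s)\ne0$, the vectors $(v_k,s_k)$ form a basis of $V\oplus R$, and their initial segments span a lift $L(s)$.

Conversely, let $L$ be any lift. The set
$$S_L=\{s:(v_k,s_k)\in L^k\text{ for all }k\}$$
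is a nonempty affine space. Let $s\in S_L$. Under the surjection $L^k/L^{k-1}\to N^k/N^{k-1}$, the class of $(v_k,s_k)$ maps to a generator of a *nonzero* module. So this class is not divisible by $\varepsilon_i$, and it generates $L^k/L^{k-1}\cong R$. It follows that $d(s)\ne0$ and $L=L(s)$. Thus $s\mapsto L(s)$ is onto the set of lifts, with fibres $S_L$.

A linear form that vanishes nowhere on an affine subspace is constant on it. So $d$ takes a single value $d(L)\ne0$ on $S_L$. Since $S_{tL}=tS_L$, we have $d(tL)=t\,d(L)$. Hence $\{(\xi,L)\in X_N:d(L)=1\}$ is a slice of $X_N$. Both maps in
$$\{(\xi,L)\in X_N:d(L)=1\}\longrightarrow\{L:d(L)=1\}\longleftarrow\{s:d(s)=1\}$$
have nonempty affine spaces as fibres, and the set on the right is an affine hyperplane. So all three sets have Euler characteristic $1$.

Integrating over $N$, we obtain
$$\chi_T(X)=\chi(\operatorname{Ch}_w(M))+c_i\sum_{k:\,w_k=i}\Bigl(\sum_{l<k}\delta_{i,w_l}+\sum_{l>k}p_{w_l}\Bigr)\theta_{w\setminus k}(M).$$
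Comparison with (5) proves (4). ∎

## 5. Proof of part 2

### 5.1. Subtracting the dual formula

Keep $i$ and $M$ as in Section 4. Apply the same construction to the $H^{\rm op}$-module $M^*$, and dualize the resulting extensions. This gives a vector space $Z'$ and exact sequences of $H$-modules
$$0\longrightarrow M\longrightarrow M_\zeta\longrightarrow E_i\longrightarrow0,\qquad M_\zeta=((M^*)^\zeta)^*,\quad\zeta\in Z'.$$
Put $I^-(\varphi)=\int_{[\zeta]\in\mathbb PZ'}\varphi(M_\zeta)\,d\chi$.

Now apply the Proposition to $M^*$ and $\bar w$. The term $B_w$ does not change. This follows from (2), since $(tF)^\perp=t^{-1}F^\perp$ shows that the annihilator bijection also matches $T$-orbits. The numbers $p_j$ become $q_j$, and the order of the letters is reversed. Hence
$$I^-(\theta_w)=B_w+c_i\sum_{k:\,w_k=i}\Bigl(\sum_{l>k}\delta_{i,w_l}+\sum_{l<k}q_{w_l}\Bigr)\theta_{w\setminus k}(M).$$
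Subtract (4) and use (3):
$$(I^--I^+)(\theta_w)=c_i\sum_{k:\,w_k=i}\Bigl(\kappa+\sum_{l>k}c_{i,w_l}\Bigr)\theta_{w\setminus k}(M).\tag{7}$$
Here
$$\kappa=\sum_{l\ne k}(q_{w_l}-\delta_{i,w_l})=\sum_j(q_j-\delta_{ij})\operatorname{rk}M_j$$
depends on neither $w$ nor $k$.

In $U(\mathfrak g)$, the relations $[e_j,f_i]=\delta_{ij}h_i$ and $h_ie_j=e_j(h_i+c_{ij})$ give
$$[e_w,f_i]=\sum_{k:\,w_k=i}e_{w\setminus k}\Bigl(h_i+\sum_{l>k}c_{i,w_l}\Bigr).\tag{8}$$
By PBW there is a well-defined linear map
$$\operatorname{ev}\colon U(\mathfrak n)\oplus U(\mathfrak n)h_i\to U(\mathfrak n),\qquad u+u'h_i\mapsto u+\kappa u'.$$
Comparing (7) with (8), and extending linearly, we find
$$(I^--I^+)(\eta(x))=c_i\,\eta(\operatorname{ev}[x,f_i])(M)$$
for every $x\in U(\mathfrak n)$ of degree $\operatorname{rk}M+\alpha_i$. If $x$ lies in $\mathfrak n$ and has height at least $2$, then $[x,f_i]\in\mathfrak n$, so $\operatorname{ev}$ fixes it. For such $x$,
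$$c_i\,\eta([x,f_i])(M)=(I^--I^+)(\eta(x)).\tag{9}$$

### 5.2. Injectivity

Suppose $\ker\eta\ne0$. Choose a nonzero homogeneous $x\in\ker\eta$ of least height, and let $\beta$ be its degree. The height is at least $2$, since $1$ and the $\theta_j$ are nonzero.

The element $\Delta x-x\otimes1-1\otimes x$ is killed by $\eta\otimes\eta$. It is a sum of tensors whose two factors have smaller height than $x$, and $\eta$ is injective in those heights. So this element is zero, and $x\in\mathfrak n$ by (L2).

Fix $i$. If the $i$th coordinate of $\beta$ is zero, then $[x,f_i]=0$ by (8). Otherwise (9) shows that $\eta([x,f_i])$ vanishes on every locally free module of rank $\beta-\alpha_i$. It is supported on such modules, so it is zero. By minimality, $[x,f_i]=0$.

This holds for every $i$, so $x=0$ by (L3), a contradiction. Hence $\eta$ is an isomorphism. The statement about primitive elements follows from (L2). ∎

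### 5.3. The intrinsic form of the formula

The proof used only (9). We finish by checking that (9) is formula (1).

Every extension $0\to E_i\to Y\to M\to0$ splits over $R$ at the vertex $i$, because $V$ is free. So the linear map $Z\to\operatorname{Ext}^1_H(M,E_i)$, $\xi\mapsto[M^\xi]$, is onto. Let $Z_0$ be its kernel.

The primitive function $\eta(x)$ vanishes on $M\oplus E_i$, since $M\neq0$. Hence $\mathbb PZ_0$ contributes nothing to $I^+(\eta(x))$. The map $\mathbb PZ\setminus\mathbb PZ_0\to\mathbb P\operatorname{Ext}^1_H(M,E_i)$ has affine spaces as fibres. Therefore $I^+(\eta(x))$ is the second integral in (1). Dually, $I^-(\eta(x))$ is the first.

## References

- **[CG]** A. Castillo Gómez, C. Geiß, *A geometric construction of $U(\mathfrak n)$ for affine Kac–Moody algebras of type $\tilde{\mathsf C}_n$*, arXiv:2303.06260.
- **[CK]** P. Caldero, B. Keller, *From triangulated categories to cluster algebras*, Invent. Math. 172 (2008), 169–211.
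- **[Fe]** J. Fei, *Ramified convolution and monodromy bases for symmetrizable Kac–Moody algebras*, arXiv:2610.29051.
- **[GLS0]** C. Geiß, B. Leclerc, J. Schröer, *Semicanonical bases and preprojective algebras II: A multiplication formula*, Compos. Math. 143 (2007), 1313–1334.
- **[GLS2]** C. Geiß, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices II: Change of symmetrizer*, arXiv:1511.05898.
- **[GLS3]** C. Geiß, B. Leclerc, J. Schröer, *Quivers with relations for symmetrizable Cartan matrices III: Convolution algebras*, Represent. Theory 20 (2016), 375–413; arXiv:1511.06216.
- **[Gr]** J. A. Green, *Hall algebras, hereditary algebras and quantum groups*, Invent. Math. 120 (1995), 361–377.
- **[Ka]** V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.
- **[Lu]** G. Lusztig, *Quivers, perverse sheaves, and quantized enveloping algebras*, J. Amer. Math. Soc. 4 (1991), 365–421.
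- **[Ma]** R. D. MacPherson, *Chern classes for singular algebraic varieties*, Ann. of Math. 100 (1974), 423–432.
- **[PX]** L. Peng, J. Xiao, *Triangulated categories and Kac–Moody algebras*, Invent. Math. 140 (2000), 563–603.
- **[Sc]** A. Schofield, *Quivers and Kac–Moody Lie algebras*, unpublished manuscript.
- **[Se]** J.-P. Serre, *Lie algebras and Lie groups*, Lecture Notes in Math. 1500, Springer, 1992.
- **[Sh]** F. Shi, *Convolution algebras of generalized preprojective algebras and Kac–Moody positive parts*, arXiv:2611.32575.
- **[XXZ]** J. Xiao, F. Xu, G. Zhang, *Derived categories and Lie algebras*, arXiv:math/0604564.
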